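\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\frat}{Frat}
\newcommand{\gen}[1]{\langle#1\rangle}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Maximal subgroups and forbidden subgraphs]{Maximal subgroups and forbidden subgraphs\\ in generating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating graph $\Gamma(G)$ of a finite group $G$ joins two elements when they generate $G$. Lucchini and Nemmi classified the $2$-generated soluble groups for which $\Gamma(G)$ is a cograph and the $2$-generated nilpotent groups for which it is perfect. We give short elementary proofs of both classifications. The first does not use solubility: for any $2$-generated finite group $G$, the graph $\Gamma(G)$ is a cograph if and only if any two distinct maximal subgroups intersect in the Frattini subgroup. This also proves their conjecture that such a group is soluble. The second does not use the strong perfect graph theorem.
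\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group that can be generated by two elements. Its generating graph $\Gamma(G)$ has vertex set $G$, and distinct vertices $x,y$ are adjacent when $\gen{x,y}=G$, that is, when no maximal subgroup contains both.

Lucchini and Nemmi \cite{ln} asked when $\Gamma(G)$ belongs to one of the classical families defined by forbidden induced subgraphs. Their main results are two classifications, and the purpose of this note is to give a simpler proof of each. Numbered references to \cite{ln} follow the arXiv version.

\medskip

Write $\chi$ for the chromatic number and $\omega$ for the clique number. A graph is \emph{perfect} if $\chi=\omega$ for each of its induced subgraphs. A \emph{$5$-hole}, that is, an induced cycle of length $5$, has $\chi=3$ and $\omega=2$, so it cannot occur in a perfect graph.

\begin{thm}[{\cite[Theorem 1]{ln}}]\label{perfect}
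The generating graph of a $2$-generated finite nilpotent group $G$ is perfect if and only if $|G:\frat(G)|$ has at most four prime factors, counted with multiplicity.
\end{thm}

The proof in \cite{ln} rests on the strong perfect graph theorem \cite{crst} and on the characterization of perfect tensor products \cite{rp}. We use neither. For one implication we write down a single $5$-hole that covers all cases. For the other we count the maximal subgroups containing the ends of an edge, and then colour the graph one class at a time.

\medskip

A \emph{cograph} is a graph with no induced path on four vertices. For soluble $G$, the equivalence of (a) and (c) below is \cite[Theorem 4]{ln}.

\begin{thm}\label{cograph}
For a $2$-generated finite group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma(G)$ is a cograph.
\item[(b)] Any two distinct maximal subgroups of $G$ intersect in $\frat(G)$.
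\item[(c)] $G$ is of one of the following types:
\begin{enumerate}
\item[(1)] a cyclic group whose order has at most two distinct prime divisors;
\item[(2)] a $p$-group;
\item[(3)] a group with $G/\frat(G)\cong V\rtimes H$, where $H$ has prime order and $V$ is a faithful irreducible $H$-module.
\end{enumerate}
\end{enumerate}
\end{thm}

The groups in (c) are soluble, so we obtain \cite[Conjecture 3]{ln}, of which we know no earlier proof.

\begin{cor}\label{soluble}
A $2$-generated finite group whose generating graph is a cograph is soluble.
\end{cor}

In \cite{ln} the soluble case is proved by lifting paths from quotients and constructing paths in a series of semidirect products. This needs results of Gasch\"utz on lifting generators, on conjugacy of complements and on complemented chief factors. Special cases of Corollary \ref{soluble} are proved in \cite[Theorems 5 and 6]{ln}, following Cameron \cite{cam}. They depend, through \cite{bgh}, on the classification of finite simple groups.

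Another approach is suggested by the graph $\Delta(G)$ induced on the non-isolated vertices. It is connected when $G$ is soluble \cite{cl}, so in that case its complement is disconnected if $\Gamma(G)$ is a cograph with an edge. The groups for which this complement is disconnected were later classified in \cite{ln2}.

Our proof needs none of these results. We choose an edge $\{a,b\}$ with as few neighbours as possible, and show that the non-neighbours of $a$ and the non-neighbours of $b$ form two maximal subgroups meeting in $\frat(G)$. Throughout the paper we assume only Sylow theory and the basic properties of nilpotent groups and of the Frattini subgroup.

\section{Cographs}

Let $N(x)$ denote the set of neighbours of a vertex $x$ in a finite graph. Call an edge $\{a,b\}$ \emph{minimal} if $|N(a)\cup N(b)|$ is as small as possible among all edges.

The first lemma is a form of the well-known fact that cographs have twin vertices \cite{cls}. Twins in graphs on groups are studied in \cite{cam}, and vertices of $\Gamma(G)$ with equal neighbourhoods in \cite{clr}.

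\begin{lemma}\label{twins}
If $\{a,b\}$ is a minimal edge of a cograph, then $N(x)=N(a)$ for every $x\in N(b)\setminus N(a)$.
\end{lemma}

\begin{proof}
If $u,v$ are distinct non-adjacent neighbours of $b$, then
\begin{equation}\label{path}
N(u)\cup N(b)=N(v)\cup N(b),
\end{equation}
because a vertex belonging to only one side would extend $(u,b,v)$ to an induced path on four vertices.

Put $U=N(a)\cup N(b)$ and let $a\neq x\in N(b)\setminus N(a)$. By \eqref{path}, $N(x)\cup N(b)=U$. Hence $\{x,b\}$ is also minimal, and by symmetry it suffices to prove $N(a)\subseteq N(x)$. Suppose that $c\in N(a)\setminus N(x)$. Since $c\in U$, we have $c\in N(b)$, and \eqref{path} applied to $c$ and $x$ gives $N(c)\subseteq U$. Then the edge $\{a,c\}$ satisfies $N(a)\cup N(c)\subseteq U\setminus\{x\}$, against minimality.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $G$ be a non-cyclic finite group such that $\Gamma(G)$ is a cograph, and let $\{a,b\}$ be a minimal edge. Then $a$ lies in a unique maximal subgroup of $G$, and $N(a)\cup N(b)=G\setminus\frat(G)$.
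\end{lemma}

\begin{proof}
As $G$ is not cyclic, $N(x)=\{y\in G\mid\gen{x,y}=G\}$ for every $x\in G$. In particular $xN(x)=N(x)$ and $1\notin N(x)$. Put
\[
U=N(a)\cup N(b),\qquad H=\gen{N(b)\setminus N(a)},\qquad K=\gen{N(a)\setminus N(b)},
\]
so that $a\in H$ and $b\in K$. By Lemma \ref{twins}, each of the given generators $x$ of $H$ satisfies $xN(a)=N(a)$. Thus $N(a)$ is a union of cosets $Hg$, and it is disjoint from $H$ since $1\notin N(a)$. Likewise $N(b)$ is disjoint from $K$.

Let $h\in H\setminus U$. Then $hb\in hN(a)=N(a)$, whereas $hb\notin N(b)$ because $\gen{hb,b}=\gen{h,b}\neq G$. So $hb\in K$, and therefore $h\in K$. By symmetry $H\cup U=K\cup U$, that is,
\[
H\cup N(a)=K\cup N(b).
\]
The left side is invariant under left multiplication by $a$, and the right side under left multiplication by $b$. Since $\gen{a,b}=G$, both sides equal $G$. Setting $D=H\cap K$, we get
\[
N(a)=G\setminus H,\qquad N(b)=G\setminus K,\qquad U=G\setminus D.
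\]
Now Lemma \ref{twins} says that $N(x)=G\setminus H$ for all $x\in H\setminus D$. In other words, $H$ is maximal and is the only maximal subgroup containing any such $x$. This applies to $x=a$. The same holds for $K$ and the elements of $K\setminus D$.

It remains to prove $D=\frat(G)$. Since $H\neq K$, the subgroup $D$ consists exactly of the elements of $H$ lying in more than one maximal subgroup of $G$. So $H$ normalizes $D$. So does $K$, and hence $D\unlhd G$. If a maximal subgroup $M$ did not contain $D$, then $MD=G$, so $M$ would meet $aD\subseteq H\setminus D$. This would force $M=H\geq D$, a contradiction. Therefore $D\leq\frat(G)\leq H\cap K=D$.
\end{proof}

We now identify the groups satisfying (b). This step is classical: it uses the counting argument familiar from the work of Miller and Moreno \cite{mm} on minimal non-abelian groups. See \cite{shen} for a related classification, and \cite{ck} for condition (b) in connection with a graph on subgroups.

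\begin{lemma}\label{structure}
In Theorem \ref{cograph}, conditions {\rm (b)} and {\rm (c)} are equivalent.
\end{lemma}

\begin{proof}
Assume (b). If $G$ is nilpotent, its maximal subgroups are normal of prime index, so $|G:\frat(G)|$ is a product of at most two primes. Then $G$ is a $p$-group or the direct product of two cyclic Sylow subgroups.

If $G$ is not nilpotent, it has a non-normal maximal subgroup $H$. We may factor out $\frat(G)$, so that distinct maximal subgroups meet trivially. The conjugates of $H$ then contain exactly $|G|-|G:H|$ non-identity elements, and
\[
|G|/2\leq |G|-|G:H|<|G|-1.
\]
The first inequality leaves no room for a second conjugacy class of non-normal maximal subgroups. By the second, some element lies in no conjugate of $H$. As $G$ is not cyclic, this element lies in a maximal subgroup $V$, which must be normal. Thus $G=V\rtimes H$ and $H\cong G/V$ has prime order. Since $H$ is maximal, $V$ is a minimal normal subgroup.

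Let $Q\neq1$ be a Sylow subgroup of $V$. The Frattini argument gives $G=VN_G(Q)$, and $V$ is the only maximal subgroup containing $Q$, so $N_G(Q)=G$. Hence $V=Q$ is elementary abelian and is an irreducible $H$-module. It is faithful because $H$ has prime order and is not normal. So $G$ is of type (3).

Conversely, a group of type (1) has at most two maximal subgroups, and a $2$-generated $p$-group has $|G:\frat(G)|\leq p^2$. Both satisfy (b). For type (3) we may assume $G=V\rtimes H$. If $M\neq V$ is maximal, then $M\cap V$ is normal in $MV=G$, hence trivial. So all maximal subgroups other than $V$ have prime order, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cograph}]
By Lemma \ref{structure}, only the equivalence of (a) and (b) is left.

Assume (a), and suppose first that $G=\gen g$ is cyclic. If three distinct primes $p,q,r$ divided $|G|$, then $(g^{pq},g^r,g^p,g^{qr})$ would be an induced path. So $G$ has at most two maximal subgroups, and (b) holds.

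Now let $G$ be non-cyclic. The elements of $\frat(G)$ are isolated, so every edge $\{x,y\}$ satisfies $N(x)\cup N(y)\subseteq G\setminus\frat(G)$. By Lemma \ref{key}, equality holds for a minimal edge. It follows that every edge is minimal and that every element outside $\frat(G)$ lies on an edge. By Lemma \ref{key} again, each such element lies in a unique maximal subgroup. This is (b).

Conversely, let $(x_1,x_2,x_3,x_4)$ be an induced path in $\Gamma(G)$. Choose maximal subgroups $M_1\supseteq\{x_1,x_3\}$, $M_2\supseteq\{x_1,x_4\}$ and $M_3\supseteq\{x_2,x_4\}$. Then $M_1\neq M_2$ since $\gen{x_3,x_4}=G$, and $x_1\notin M_3$ since $\gen{x_1,x_2}=G$. So $M_1\cap M_2\neq\frat(G)$, and (b) fails.
\end{proof}

\section{Perfect graphs}

In this section $G$ is a $2$-generated finite nilpotent group. Write
\[
G/\frat(G)=V_1\times\dots\times V_t,\qquad n=d_1+\dots+d_t,
\]
where $V_k$ is a vector space of dimension $d_k\in\{1,2\}$ over $\mathbb F_{p_k}$ and the primes $p_k$ are distinct. Thus $n$ is the number of prime factors of $|G:\frat(G)|$. The maximal subgroups of index $p_k$ are the preimages of the hyperplanes of $V_k$, and two elements generate $G$ exactly when their images span every $V_k$.

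The following construction replaces the separate $5$-holes used in \cite{ln} for cyclic and non-cyclic groups.

\begin{lemma}\label{hole}
If $n\geq5$, then $\Gamma(G)$ has a $5$-hole.
\end{lemma}

\begin{proof}
Put $s_k=d_1+\dots+d_{k-1}$. Choose $x_i\in G$, with $i$ read modulo $5$, so that for every $k$ the image of $(x_{s_k},x_{s_k+1},\dots,x_{s_k+4})$ in $V_k$ is
\[
(0,u,0,u,u)\quad\text{if }d_k=1,\qquad\quad (u,v,u,v,u+v)\quad\text{if }d_k=2,
\]
where $\{u\}$, respectively $\{u,v\}$, is a basis of $V_k$. Cyclically consecutive terms span $V_k$, so $\gen{x_i,x_{i+1}}=G$ for all $i$.

If $s_k\leq i<s_k+d_k$, the images of $x_i$ and $x_{i+2}$ do not span $V_k$. As $n\geq5$, these ranges cover $0,\dots,4$. So $\gen{x_i,x_{i+2}}\neq G$ for all $i$. Finally the five elements are distinct, since $x_i=x_{i+1}$ would give $\gen{x_i,x_{i+2}}=G$, and $x_i=x_{i+2}$ would give $\gen{x_{i-2},x_i}=G$.
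\end{proof}

For the converse, we identify a subset of $G$ with the subgraph it induces. Case a) below is a colouring version of the observation in \cite{ln} that an element in a unique maximal subgroup lies on no hole or antihole of length at least $5$. Case c) is the standard alternating path proof of K\H{o}nig's matching theorem (see \cite{dc}).

\begin{lemma}\label{colour}
If $n\leq4$, then every non-empty $X\subseteq G$ has an independent subset $S$ meeting all cliques of $X$ of size $\omega(X)$.
\end{lemma}

\begin{proof}
If $X$ has no edge, take $S=X$. Otherwise its isolated vertices lie in no maximum clique, and we discard them. Note that $X\cap M$ is independent for every maximal subgroup $M$.

Let $m(x)$ be the number of maximal subgroups containing $x$, and consider an edge $\{x,y\}$. If $d_k=2$, each of $x,y$ lies in exactly one maximal subgroup of index $p_k$. If $d_k=1$, there is only one such subgroup, and it contains at most one of $x,y$. Summing over $k$,
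\begin{equation}\label{count}
m(x)+m(y)\leq n\leq4.
\end{equation}
There are three cases.

\smallskip
\noindent a) \emph{Some $x\in X$ has $m(x)\leq1$.} Take $S=\{x\}$ if $m(x)=0$, and $S=X\cap M$ if $x$ lies in the maximal subgroup $M$. Then $x$ is adjacent to all of $X\setminus S$, so it can be added to any clique missing $S$.

\smallskip
In the remaining cases $m(x)\geq2$ for all $x\in X$. So $n=4$, and equality holds in \eqref{count} for every edge of $X$.

\smallskip
\noindent b) \emph{Some $d_k$ equals $1$.} By this equality, the maximal subgroup $M$ of index $p_k$ contains an end of every edge of $X$. Take $S=X\cap M$.

\smallskip
\noindent c) \emph{$t=2$ and $d_1=d_2=2$.} Each element of $X$ lies in exactly two maximal subgroups, of indices $p_1$ and $p_2$. Regard it as an edge joining them. This defines a bipartite multigraph whose matchings are the cliques of $X$. Fix $x\in X$, with ends $M_1,M_2$ of indices $p_1,p_2$. We claim that $X\cap M_1$ or $X\cap M_2$ can serve as $S$.

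If not, there are maximum matchings $C_1,C_2$ such that $C_i$ does not cover $M_i$. The component of $M_2$ in $C_1\cup C_2$ is a path $P$ starting at $M_2$, whose edges lie alternately in $C_1$ and $C_2$, beginning with $C_1$. Its length is even, since otherwise the symmetric difference $C_2\mathbin\triangle P$ would be a larger matching. The path enters each of its vertices of index $p_1$ by an edge of $C_1$, so it avoids $M_1$. Therefore $C_1\mathbin\triangle P$ is a maximum matching covering neither $M_1$ nor $M_2$. But then $x$ can be added to it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
If $n\geq5$, then $\Gamma(G)$ is not perfect by Lemma \ref{hole}. If $n\leq4$, we prove $\chi(X)=\omega(X)$ for all $X\subseteq G$ by induction on $|X|$, the empty case being trivial. With $S$ as in Lemma \ref{colour},
\[
\omega(X)\leq\chi(X)\leq\chi(X\setminus S)+1=\omega(X\setminus S)+1\leq\omega(X).\qedhere
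\]
\end{proof}

\end{document}
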